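\documentclass[12pt, letterpaper]{amsart}

\title{Gregory Trees and the Possible Values of the Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\one}{\mathbf{1}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\forces}{\Vdash}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\begin{abstract}
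For an infinite cardinal $\kappa$, we show that some c.c.c.\@ poset forces
``$\cc=\kappa$ and there are no Gregory trees'' if and only if
$\kappa^{\aleph_1}=\kappa$. When in addition $\kappa^{<\kappa}=\kappa$, the
poset can also force $\MA$. In particular, $\MA+\cc=\aleph_{\omega+1}$ does not
imply that there is a Gregory tree, which answers a question of Kunen and
Raghavan.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{subtree} of $2^{<\omega_1}$ is a nonempty subset $T$ closed under
initial segments. It is ordered for forcing by reverse inclusion, and the
\emph{height} $\hgt(f)$ of a node is its domain. A \emph{cofinal branch} of $T$
is an $h\in 2^{\omega_1}$ whose proper initial segments all belong to $T$. The
following trees go back to Gregory \cite{Gr}; we use the names given in
\cite{HK1,HK2,KR}.

\begin{Def}\label{def:gregory}
A \emph{Cantor tree} is a family $K=\langle k_\sigma:\sigma\in
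2^{<\omega}\rangle$ of elements of $2^{<\omega_1}$ in which $k_{\sigma\cat 0}$
and $k_{\sigma\cat 1}$ are always incompatible extensions of $k_\sigma$. Its
\emph{limits} are the sequences $K[x]=\bigcup_n k_{x\res n}$, for
$x\in 2^\omega$. A subtree $T$ is \emph{branchy} iff it contains both immediate
extensions of each of its nodes. It has the \emph{Cantor Tree Property (CTP)}
iff it is branchy and every Cantor tree with nodes in $T$ has a limit in $T$.
A \emph{Gregory tree} is a subtree with the CTP and with no cofinal branch.
\end{Def}

\begin{Theorem}[Gregory \cite{Gr}]\label{thm:gregory}
If there are no Gregory trees, then $2^{\aleph_0}=2^{\aleph_1}$.
\end{Theorem}

Hart and Kunen showed that the non-existence of Gregory trees is a fragment of
PFA: it is equivalent to the forcing axiom for $\aleph_1$ dense sets in posets
with the analogue of the CTP (see Lemma 3.13 of \cite{HK2} and its proof). It
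implies that every compact hereditarily Lindel\"of space which is not totally
disconnected contains a copy of the Cantor set \cite[Lemma 5.7]{HK1}. They also
obtained it, along with $\MA+\cc=\aleph_2$, by c.c.c.\@ forcing over $\LL$
\cite[Theorem 5.9]{HK1}.

Larger values of $\cc$ were studied by Kunen and Raghavan \cite{KR}. For any
$\kappa=\kappa^{<\kappa}\ge\aleph_2$, they found a c.c.c.\@ extension with
$\MA+\cc=\kappa$ and a Gregory tree. They found one with $\MA+\cc=\kappa$ and no
Gregory trees under two further assumptions on the ground model:
\begin{itemize}
\item[(i)] $\lambda^{\aleph_0}<\kappa$ whenever $\lambda<\kappa$;
\item[(ii)] $\diamondsuit_\kappa(\{\alpha<\kappa:\cf(\alpha)=\omega_1\})$.
\end{itemize}
A theorem of Shelah \cite{Sh} makes (ii) redundant when $\kappa=\lambda^+$ and
$\cf(\lambda)\ne\omega_1$. However, (i) is refutable in ZFC when
$\kappa=\lambda^+$ and $\cf(\lambda)=\omega$, and Question 1.4 of \cite{KR} asks
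whether $\MA+\cc=\aleph_{\omega+1}$ yields a Gregory tree. We know of no later
work on this question, or on the absence of Gregory trees when $\cc$ is
singular.

Our main result, Theorem \ref{thm:main}, removes both (i) and (ii), and allows
$\kappa$ to be singular. Assuming only that $\kappa^{\aleph_1}=\kappa$, it gives
a c.c.c.\@ extension with $\cc=\kappa$ and no Gregory trees, in which
$\MA(\lambda)$ holds for every $\lambda$ such that $\kappa^\lambda=\kappa$ in
the ground model. The hypothesis is the weakest possible:

\begin{Corollary}\label{cor:exact}
Let $\kappa$ be an infinite cardinal.
\begin{itemize}
\item[1.] Some c.c.c.\@ poset forces ``$\cc=\kappa$ and there are no Gregory
trees'' iff $\kappa^{\aleph_1}=\kappa$.
\item[2.] Some c.c.c.\@ poset forces ``$\MA$, $\cc=\kappa$, and there are no
Gregory trees'' iff $\kappa=\kappa^{<\kappa}\ge\aleph_2$.
\end{itemize}
\end{Corollary}
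\begin{proof}
Theorem \ref{thm:main} gives sufficiency. Conversely, in an extension as in (1)
we have $\kappa=2^{\aleph_1}$ by Theorem \ref{thm:gregory}, so
$\kappa^{\aleph_1}=\kappa\ge\aleph_2$. If $\MA$ holds there, then also
$\kappa^{<\kappa}=\kappa$. Since cardinals are preserved, these equations pass
down to the ground model.
\end{proof}

Taking $\kappa=\aleph_{\omega+1}$ over a model of GCH answers the question of
\cite{KR} negatively. Taking $\kappa=\aleph_{\omega_2}$ gives a model of
$\MA(\aleph_1)$ with singular continuum and no Gregory trees. Taking
$\kappa=2^{\aleph_1}$ shows that \emph{every} model of ZFC has a c.c.c.\@
extension without Gregory trees.

Section \ref{sec:exists} extends the existence theorem of \cite{KR} to the same
range of $\kappa$. Section \ref{sec:none} proves the main result, and shows also
that, if $\MA$ is not wanted, the forcing can preserve the c.c.c.\@ of all
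ground model posets. We shall see along the way that adding $\aleph_1$ Cohen
reals to any model produces a Gregory tree, but we cannot answer:

\begin{Question}
Does adding a single Cohen real always produce a Gregory tree?
\end{Question}

\section{Preliminaries on Finite Support Iterations}\label{sec:prelim}

Our general reference for forcing is \cite{Ku}. As in \cite{KR}, a
\emph{normal chain} is a sequence $\langle\PP_\alpha:\alpha\le\delta\rangle$ of
c.c.c.\@ posets, starting with the trivial one, such that each is a complete
suborder of the later ones and unions are taken at limits. The c.c.c.\@ at a
limit stage follows from the c.c.c.\@ at the earlier stages. Given a filter $G$
which is $\PP_\delta$--generic over the ground model $\V$, we write
$G_\alpha=G\cap\PP_\alpha$ and $\V_\alpha=\V[G_\alpha]$. For $\alpha<\beta$, the
model $\V_\beta$ is a c.c.c.\@ extension of $\V_\alpha$, so all these models have
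the same cardinals and cofinalities.

An \emph{iteration} is a normal chain in which each $\PP_{\alpha+1}$ is
identified with a dense suborder of some $\PP_\alpha*\mathring\QQ_\alpha$. If the
iterand $\QQ_\alpha$ is a fixed poset from $\V$, we use
$\PP_\alpha\times\QQ_\alpha$. Limit ordinals are nonzero. When
$\cf(\alpha)=\omega_1$, a \emph{club sequence for $\alpha$} is a continuous
strictly increasing sequence $\langle\alpha_\gamma:\gamma<\omega_1\rangle\in\V$
with supremum $\alpha$. Any two club sequences for $\alpha$ agree on a club, and
$\cf(\alpha_\gamma)=\omega$ for all limit $\gamma$.

The two lemmas in this section are standard. We give the proofs because we need
them with no assumptions of regularity or of GCH.

\begin{Lemma}\label{lemma:reflect}
Let $\langle\PP_\alpha:\alpha\le\delta\rangle$ be a normal chain with
$\cf(\delta)>\omega$.
\begin{itemize}
\item[1.] If $\one$ forces $\mathring a$ to be hereditarily countable, then
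$\one$ forces $\mathring a=\mathring b$ for some $\beta<\delta$ and some
$\PP_\beta$--name $\mathring b$.
\item[2.] Suppose that $\cf(\delta)=\omega_1$ and
$\langle\delta_\gamma:\gamma<\omega_1\rangle$ is a club sequence for $\delta$.
If $\langle a_\xi:\xi<\omega_1\rangle$ is a sequence of hereditarily countable
sets in $\V_\delta$, then $\langle a_\xi:\xi<\gamma\rangle\in\V_{\delta_\gamma}$
for club many $\gamma$.
\end{itemize}
\end{Lemma}
\begin{proof}
Hereditarily countable sets are coded by subsets of $\omega$, and decoding is
absolute, so it is enough to treat subsets of $\omega$. A nice name for such a
set mentions only countably many conditions, which proves (1). For (2), choose in
$\V$ a sequence of nice names $\mathring a_\xi$ for the $a_\xi$, and a function
$u:\omega_1\to\omega_1$ such that $\mathring a_\xi$ is a
$\PP_{\delta_{u(\xi)}}$--name. If $\gamma$ is closed under $u$, then
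$\langle\mathring a_\xi:\xi<\gamma\rangle\in\V$ is a sequence of
$\PP_{\delta_\gamma}$--names, and can be evaluated in $\V_{\delta_\gamma}$.
\end{proof}

\begin{Lemma}\label{lemma:MA}
Let $\kappa$ be infinite with $\kappa^{\aleph_1}=\kappa$. Suppose that we are
building an iteration of length $\kappa$, and that at each limit $\alpha$ some
rule supplies $\mathring\QQ_\alpha$ from the construction so far. Assume that this
iterand is forced to be c.c.c.\@ and of size at most $2^{\aleph_1}$, and that it
is a countable atomless poset when $\cf(\alpha)=\omega$.

Then the remaining iterands can be chosen so that $|\PP_\kappa|=\kappa$ and
$\PP_\kappa$ forces $\cc=\kappa$ together with $\MA(\lambda)$ for every infinite
$\lambda$ such that $\kappa^\lambda=\kappa$ in $\V$. If instead the remaining
iterands are trivial, we still get $|\PP_\kappa|=\kappa$ and $\cc=\kappa$.
\end{Lemma}
\begin{proof}
Let $\Lambda$ be the set of infinite cardinals $\lambda$ with
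$\kappa^\lambda=\kappa$. By K\"onig's Theorem, each of them is less than
$\cf(\kappa)$. All our iterands will have size at most $\kappa$, and we maintain
$|\PP_\alpha|\le\kappa$. This bound implies that there are at most $\kappa$ nice
$\PP_\alpha$--names for subsets of $\lambda\times\lambda$ with
$\lambda\in\Lambda$. In particular $2^{\aleph_1}\le\kappa$ in $\V_\alpha$, so
the prescribed iterands are small enough. Take the domain of $\QQ_\alpha$ to be a
subset of $\kappa$. Up to equivalence there are only $\kappa^{\aleph_0}=\kappa$
names for elements of $\kappa$, so we can keep $|\PP_{\alpha+1}|\le\kappa$. At the
end, $|\PP_\kappa|\le\kappa$ and $\cc\le\kappa$ in $\V_\kappa$. Both are
equalities, since Cohen reals are added at $\kappa$ stages.

To get $\MA(\lambda)$, partition the successor ordinals below $\kappa$ into sets
$X_{\beta,\eta}$ of size $\kappa$, for $\beta,\eta<\kappa$. Each of these is
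unbounded in $\kappa$. Once $\PP_\beta$ is defined, list the nice
$\PP_\beta$--names counted above as $\mathring\RR_{\beta,\eta}$, for
$\eta<\kappa$. If $\beta\le\alpha\in X_{\beta,\eta}$ and $\RR_{\beta,\eta}$ is a
c.c.c.\@ forcing order in $\V_\alpha$, use it as $\QQ_\alpha$. In all other
non-limit cases let $\QQ_\alpha$ be trivial.

It suffices to verify $\MA(\lambda)$ for c.c.c.\@ orders $\RR$ on subsets of
$\lambda$. As $\lambda<\cf(\kappa)$, such an $\RR$ and any given
$\lambda$--sequence of dense subsets of it lie in some $\V_\beta$ with
$\beta<\kappa$. Say $\RR=\RR_{\beta,\eta}$, and take
$\alpha\in X_{\beta,\eta}$ above $\beta$. Since $\RR$ is c.c.c.\@ in
$\V_\kappa$, it is c.c.c.\@ in $\V_\alpha$, and stage $\alpha$ adds the required
filter.
\end{proof}

A \emph{Suslin tree} will mean an uncountable subtree of $2^{<\omega_1}$ with no
uncountable chains or antichains. We also note that $x$ can be recovered from $K$
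and $K[x]$. Thus ``$b$ is a limit of $K$'' is absolute for transitive models of
ZFC containing $b$ and $K$.

\section{Models in Which There is a Gregory Tree}\label{sec:exists}

\begin{Theorem}\label{thm:exists}
Let $\kappa$ be an infinite cardinal with $\kappa^{\aleph_1}=\kappa$. Then some
c.c.c.\@ poset of size $\kappa$ forces that $\cc=\kappa$, that there is a Gregory
tree, and that $\MA(\lambda)$ holds for every infinite $\lambda$ such that
$\kappa^\lambda=\kappa$ in $\V$.
\end{Theorem}

The case $\kappa^{<\kappa}=\kappa$ is Theorem 3.1 of \cite{KR}. We take two ideas
from that proof: limit nodes of the tree should appear late in the iteration, and
specializing prevents branches from being added afterwards. We define the tree
directly from the chain of models, without bookkeeping. This gives a general
criterion, which also tells us what an iteration must do if it is to leave no
Gregory trees.

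\begin{Lemma}\label{lemma:criterion}
Let $\langle\PP_\alpha:\alpha\le\delta\rangle$ be a normal chain with
$\cf(\delta)>\omega$, and let $G$ be $\PP_\delta$--generic. Assume that for all
$\alpha<\delta$:
\begin{itemize}
\item[1.] some real of $\V_\delta$ is not in $\V_\alpha$;
\item[2.] if $\cf(\alpha)=\omega_1$, then no Suslin tree of $\V_\alpha$ has a
cofinal branch in $\V_\delta$.
\end{itemize}
Then there is a Gregory tree in $\V_\delta$.
\end{Lemma}
\begin{proof}
Work in $\V_\delta$. For $f\in2^{<\omega_1}$, let $\rho(f)$ be the least $\beta$
with $f\in\V_\beta$. By Lemma \ref{lemma:reflect}, $\rho(f)<\delta$. Let $T$
consist of those $f$ such that
\begin{equation*}
\rho(f\res\gamma)>\sup\{\rho(f\res\xi):\xi<\gamma\}
\quad\text{for every limit }\gamma\le\hgt(f). \tag{$*$}
\end{equation*}
This is a branchy subtree. Given a Cantor tree $K$ in $T$, choose $\beta<\delta$
with $K\in\V_\beta$, and then $x\in2^\omega\setminus\V_\beta$. The sequence $K[x]$
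has limit height and is not in $\V_\beta$, while its proper initial segments are
in $T\cap\V_\beta$. So $K[x]\in T$, and $T$ has the CTP.

Suppose that $h$ is a cofinal branch of $T$, and put
$\rho_\gamma=\sup\{\rho(h\res\xi):\xi<\gamma\}$. This sequence is continuous and
nondecreasing, and $\rho_{\gamma+1}>\rho_\gamma$ for limit $\gamma$. Its supremum
$\alpha\le\delta$ therefore has cofinality $\omega_1$, and every $h\res\xi$ is in
$\V_\alpha$.

We claim that $h\in\V_\alpha$. Otherwise $\alpha<\delta$. View $\V_\delta$ as a
c.c.c.\@ extension of $\V_\alpha$, take a name $\mathring h$ for $h$, and take $p$
in the generic filter forcing that $\mathring h\in2^{\omega_1}\setminus\V_\alpha$
and that all its proper initial segments are in $\V_\alpha$. In $\V_\alpha$, let
\[
U=\{f\in2^{<\omega_1}:\exists q\le p\ [q\forces\check f\subseteq\mathring h]\}.
\]
Then $U$ is a subtree, and $h$ is a cofinal branch of it. Incompatible nodes of
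$U$ have incompatible witnesses $q$, so $U$ is c.c.c.\@ in $\V_\alpha$. Every
$f\in U$ has incompatible extensions in $U$, since otherwise a witness for $f$
would force $\mathring h$ to be the union of its extensions in $U$, and hence to
lie in $\V_\alpha$. An uncountable chain in $U$ would thus yield an uncountable
antichain of nodes branching off it. So $U$ is Suslin in $\V_\alpha$, contrary to
(2). This proves the claim.

Fix a club sequence $\langle\alpha_\gamma:\gamma<\omega_1\rangle$ for $\alpha$.
For club many limit $\gamma$ we have $\alpha_\gamma=\rho_\gamma$ and, by the claim
and Lemma \ref{lemma:reflect}(2), $h\res\gamma\in\V_{\alpha_\gamma}$. Then
$\rho(h\res\gamma)\le\rho_\gamma$, contradicting $(*)$.
\end{proof}

When $\delta=\omega_1$, hypothesis (2) is vacuous. In particular, adding
$\aleph_1$ Cohen reals always produces a Gregory tree.

\begin{proof}[Proof of Theorem \ref{thm:exists}]
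By \cite{BMR}, for any tree without uncountable chains, the poset of finite
specializing functions is c.c.c. Apply Lemma \ref{lemma:MA} with the following
rule. If $\cf(\alpha)=\omega$, add a Cohen real. If $\cf(\alpha)=\omega_1$,
specialize the disjoint sum of all Suslin trees of $\V_\alpha$; this sum has no
uncountable chains and has size at most $2^{\aleph_1}$. At other limits use the
trivial poset. A special tree cannot acquire a cofinal branch while $\omega_1$ is
preserved, and $\cf(\kappa)>\omega_1$, so Lemma \ref{lemma:criterion} applies.
\end{proof}

\section{Models with No Gregory Trees}\label{sec:none}

We come now to the main result.

\begin{Theorem}\label{thm:main}
Let $\kappa$ be an infinite cardinal with $\kappa^{\aleph_1}=\kappa$. Then some
c.c.c.\@ poset of size $\kappa$ forces that $\cc=\kappa$, that there are no
Gregory trees, and that $\MA(\lambda)$ holds for every infinite $\lambda$ such
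that $\kappa^\lambda=\kappa$ in $\V$. In particular, if
$\kappa^{<\kappa}=\kappa$, then it forces $\MA$.
\end{Theorem}

By Lemma \ref{lemma:criterion}, we have to add branches to Suslin trees which
appear at stages of cofinality $\omega_1$. Kunen and Raghavan treat one tree at
each such stage. They use (i) to reflect the CTP of a tree $T$ in the final model
to some $\V_\alpha$, and (ii) to guess the reflected tree. They then build a Suslin
subtree of it from Cohen reals, and force with that subtree.

We keep their way of building a Suslin subtree, but we force with a whole family
of trees at stage $\alpha$, and the family does not depend on $T$. One Cohen real
yields a perfect set of mutually generic Cohen reals. We divide this set into
disjoint perfect pieces, reserving separate pieces for each countable tree. The
family consists of all trees $S$ such that, for club many $\gamma$, level $\gamma$
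of $S$ comes from the pieces reserved for the part of $S$ below $\gamma$. Distinct
trees eventually use distinct pieces, so the product of the entire family is
c.c.c. On the other hand, the CTP lets us find a node of $T$ in any piece we are
told to use, so $T$ contains a member of the family for some $\alpha$. Nothing has
to be guessed, and the CTP is applied only in the final model. Large families of
Suslin trees with a c.c.c.\@ product were constructed from $\diamondsuit$ by
Zakrzewski \cite{Za}; the point here is to define such families before $T$ is
known.

\begin{Def}\label{def:trees}
For limit $\gamma\le\omega_1$, a \emph{$\gamma$--tree} is a branchy subtree
$s\subseteq2^{<\gamma}$ with countable levels, each of whose nodes has extensions
in $s$ of all larger heights below $\gamma$. A \emph{path} through $s$ is a
$b\in2^\gamma$ whose proper initial segments are in $s$. We write
$s\res\xi=s\cap2^{<\xi}$ and $s(\xi)=s\cap2^\xi$. A \emph{small tree} is a
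$\gamma$--tree for some limit $\gamma<\omega_1$.

If $s_0,\dots,s_{n-1}$ are small trees in a model $N$, then a tuple
$\langle b_i:i<n\rangle$ of sequences is \emph{generic for $\prod_{i<n}s_i$ over
$N$} iff every dense subset of $\prod_{i<n}s_i$ in $N$ has an element
$\langle f_i:i<n\rangle$ with $f_i\subseteq b_i$ for all $i$.
\end{Def}

Products are ordered coordinatewise, and the coordinates of a condition may have
different heights. The next lemma is the product form of Lemma 4.4 of \cite{KR},
which in turn adapts Jensen's method of sealing antichains.

\begin{Lemma}\label{lemma:seal}
Let $\langle\PP_\beta:\beta\le\alpha\rangle$ be a normal chain with
$\cf(\alpha)=\omega_1$, and let $\langle\alpha_\gamma:\gamma<\omega_1\rangle$ be a
club sequence for $\alpha$. In $\V_\alpha$, let $S_0,\dots,S_{n-1}$ be
$\omega_1$--trees. Suppose that for club many limit $\gamma$, each
$S_i\res\gamma$ is in $\V_{\alpha_\gamma}$, and every element of
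$\prod_{i<n}S_i(\gamma)$ is generic for $\prod_{i<n}S_i\res\gamma$ over
$\V_{\alpha_\gamma}$. Then $\prod_{i<n}S_i$ is c.c.c.\@ in $\V_\alpha$.
\end{Lemma}
\begin{proof}
Put $R=\prod_{i<n}S_i$ and $R_\gamma=\prod_{i<n}S_i\res\gamma$. Let $A$ be a
maximal antichain of $R$, and put $A_\gamma=A\cap R_\gamma$. The $R_\gamma$ form a
continuous chain of countable sets with union $R$, so $A_\gamma$ is a maximal
antichain of $R_\gamma$ for club many $\gamma$. By Lemma \ref{lemma:reflect}(2),
$A_\gamma=\bigcup_{\xi<\gamma}A_\xi\in\V_{\alpha_\gamma}$ for club many limit
$\gamma$. Choose $\gamma$ in both these clubs and in the club of the hypothesis.

By genericity, every element of $\prod_{i<n}S_i(\gamma)$ extends an element of
$A_\gamma$. Every condition in $R$ has an extension whose coordinates all have
height at least $\gamma$, and is therefore compatible with an element of
$A_\gamma$. Hence $A=A_\gamma$, which is countable.
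\end{proof}

We next describe the perfect set and its division into pieces. Let $\CC$ be the
set of all maps $p:2^{\le m}\to\omega^{<\omega}$, where $m=m_p<\omega$, such that
$p(\emptyset)=\emptyset$ and such that $p(\sigma\cat0)$ and $p(\sigma\cat1)$ are
incompatible extensions of $p(\sigma)$ for each $\sigma\in2^{<m}$. Ordered by
reverse inclusion, $\CC$ is countable and atomless. We identify a generic filter
with its union $e:2^{<\omega}\to\omega^{<\omega}$, a map which preserves extension
and incompatibility.

\begin{Def}\label{def:system}
A \emph{coding system} assigns to each pair $(s,f)$, where $s$ is a small tree and
$f\in s$, a real $r_{s,f}\in2^\omega$ and a map $\pi_{s,f}:\omega^{<\omega}\to s$,
in such a way that:
\begin{itemize}
\item[1.] distinct pairs receive distinct reals;
\item[2.] $\pi_{s,f}$ preserves extension and incompatibility,
$\pi_{s,f}(\emptyset)=f$, and the range of $\pi_{s,f}$ is dense below $f$.
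\end{itemize}
\end{Def}

Coding systems exist in ZFC. There are only $\cc$ pairs, so (1) can be arranged.
For (2), list the extensions of $f$ in $s$ as $\{g_m:m<\omega\}$. Given
$\pi_{s,f}(\tau)$ with $\tau\in\omega^m$, let the nodes $\pi_{s,f}(\tau\cat j)$,
for $j<\omega$, enumerate without repetition an infinite maximal antichain below
$\pi_{s,f}(\tau)$, each of whose members either extends $g_m$ or is incompatible
with $g_m$. This is possible because $s$ is countable and atomless. The image of
$\omega^{m+1}$ is then a maximal antichain below $f$, so it contains an extension
of $g_m$.

For binary sequences $u,v$ of the same length $\le\omega$, let
$u\oplus v=\langle u(0),v(0),u(1),v(1),\dots\rangle$. Given a coding system in a
model $M$ and a map $e$ which is $\CC$--generic over $M$, define, for each pair
$(s,f)$ of $M$,
\[
K(s,f)=\big\langle\,\pi_{s,f}\big(e((r_{s,f}\res|\sigma|)\oplus\sigma)\big):
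\sigma\in2^{<\omega}\,\big\rangle .
\]
This is a Cantor tree whose nodes lie in $s$ and extend $f$. The density argument
in the next lemma is the usual one for obtaining a perfect set of mutually generic
reals, the forcing form of Mycielski's theorem \cite{My}; compare Lemma 4.5 of
\cite{KR} for a single tree. It is important that the limits may be taken in any
further extension.

\begin{Lemma}\label{lemma:mutual}
Let $M\subseteq N$ be transitive models of ZFC, fix a coding system of $M$, and
let $e$ be $\CC$--generic over $N$. Let $s_0,\dots,s_{n-1}$ be distinct small
trees of $M$, and let $f_i\in s_i$. In any extension of $N[e]$, let $b_i$ be a
limit of $K(s_i,f_i)$ for each $i<n$. Then $\langle b_i:i<n\rangle$ is generic for
$\prod_{i<n}s_i$ over $N$, and each $b_i$ is a path through $s_i$ extending $f_i$.
\end{Lemma}
\begin{proof}
Write $\pi_i=\pi_{s_i,f_i}$ and $b_i=K(s_i,f_i)[x_i]$, and put
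$z_i=r_{s_i,f_i}\oplus x_i$. Then $b_i=\bigcup_m\pi_i(e(z_i\res m))$. The $z_i$
are distinct because the $s_i$ are, so fix $\ell<\omega$ such that the
$z_i\res\ell$ are distinct.

Let $D\in N$ be dense in $\prod_{i<n}s_i$; we may assume that $D$ is open. The set
\[
D'=\{\langle\tau_i:i<n\rangle\in(\omega^{<\omega})^n:
\langle\pi_i(\tau_i):i<n\rangle\in D\}
\]
is open, and it is also dense. Indeed, given $\langle\tau_i:i<n\rangle$, choose
$\langle g_i:i<n\rangle\in D$ with $g_i\supseteq\pi_i(\tau_i)$, and then $\tau_i'$
with $\pi_i(\tau_i')\supseteq g_i$. Since $\pi_i$ preserves incompatibility,
$\tau_i$ and $\tau_i'$ are compatible, and
$\langle\tau_i\cup\tau_i':i<n\rangle\in D'$.

Let $E\in N$ be the set of $p\in\CC$ such that $m_p\ge\ell$ and
$\langle p(\sigma_i):i<n\rangle\in D'$ for all distinct
$\sigma_0,\dots,\sigma_{n-1}\in2^{m_p}$. To extend a condition into $E$, first add
at least one level, reaching a level $m\ge\ell$. Then consider in turn the
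finitely many $n$--tuples of distinct elements of $2^m$, and lengthen their values
so as to enter $D'$. Only the new top level is changed, and earlier steps are not
undone since $D'$ is open. Thus $E$ is dense, and some $p\in E$ is contained in
$e$. Taking $\sigma_i=z_i\res m_p$, we get
$\langle\pi_i(p(\sigma_i)):i<n\rangle\in D$ with
$\pi_i(p(\sigma_i))\subseteq b_i$. This proves genericity.

Finally, say $s_i$ is a $\gamma$--tree. The sequence $b_i$ is a union of nodes of
$s_i$ extending $f_i$, and by genericity its height is at least $\xi$ for every
$\xi<\gamma$. So it is a path through $s_i$.
\end{proof}

\begin{Def}\label{def:coded}
A \emph{coding iteration} is an iteration
$\langle\PP_\beta:\beta\le\delta\rangle$ in which, for every $\beta<\delta$ of
cofinality $\omega$, we have $\PP_{\beta+1}=\PP_\beta\times\CC$ and have chosen a
$\PP_\beta$--name for a coding system of $\V_\beta$. Let $e_\beta$ be the generic
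map added at such a stage, and let $K_\beta(s,f)\in\V_{\beta+1}$ be the resulting
Cantor trees.

Suppose that $\alpha\le\delta$ has cofinality $\omega_1$, with club sequence
$\langle\alpha_\gamma:\gamma<\omega_1\rangle$. In $\V_\alpha$, an
$\omega_1$--tree $S$ is \emph{$\alpha$--coded} iff for club many limit $\gamma$:
\begin{itemize}
\item[1.] $S\res\gamma\in\V_{\alpha_\gamma}$;
\item[2.] each $b\in S(\gamma)$ is a limit of $K_{\alpha_\gamma}(S\res\gamma,f)$
for some $f\in S\res\gamma$.
\end{itemize}
Let $\SSS_\alpha\in\V_\alpha$ be the finite support product of all the
$\alpha$--coded trees, each taken once.
\end{Def}

This definition does not depend on the club sequence, and it refers only to the
construction before stage $\alpha$. An $\omega_1$--tree is a subset of
$2^{<\omega_1}$ of size $\aleph_1$, so
$|\SSS_\alpha|\le\cc^{\aleph_1}=2^{\aleph_1}$ in $\V_\alpha$.

\begin{Lemma}\label{lemma:ccc}
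In any coding iteration, if $\cf(\alpha)=\omega_1$, then $\SSS_\alpha$ is
c.c.c.\@ in $\V_\alpha$.
\end{Lemma}
\begin{proof}
By the $\Delta$--system lemma, a finite support product is c.c.c.\@ whenever all
its finite subproducts are. So let $S_0,\dots,S_{n-1}$ be distinct
$\alpha$--coded trees. For club many limit $\gamma$, the small trees
$S_i\res\gamma$ are distinct and both clauses of Definition \ref{def:coded} hold
for every $S_i$. For such $\gamma$, Lemma \ref{lemma:mutual}, with
$M=N=\V_{\alpha_\gamma}$ and $e=e_{\alpha_\gamma}$, shows that every element of
$\prod_{i<n}S_i(\gamma)$ is generic for $\prod_{i<n}S_i\res\gamma$ over
$\V_{\alpha_\gamma}$. Now apply Lemma \ref{lemma:seal}.
\end{proof}

The next theorem takes the place of both the reflection and the guessing in
\cite{KR}. It needs no bound on the sizes of the $\PP_\beta$.

\begin{Theorem}\label{thm:capture}
Let $\langle\PP_\beta:\beta\le\delta\rangle$ be a coding iteration with
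$\cf(\delta)>\omega_1$. If $T$ has the CTP in $\V_\delta$, then there are an
$\alpha<\delta$ of cofinality $\omega_1$ and an $\alpha$--coded tree
$S\in\V_\alpha$ with $S\subseteq T$.
\end{Theorem}
\begin{proof}
Choose a name $\mathring T$ for $T$ which is forced by $\one$ to have the CTP; it
may name $2^{<\omega_1}$ wherever the original name fails to do so. Working in
$\V$, we recursively choose a continuous strictly increasing sequence
$\langle\alpha_\gamma:\gamma<\omega_1\rangle$ of ordinals below $\delta$, with
$\alpha_0=0$, and $\PP_{\alpha_{\gamma+1}}$--names $\mathring L_\gamma$. We require
that $\one$ force the following in $\PP_\delta$:
\begin{itemize}
\item[(a)] $L_\gamma$ is a nonempty countable subset of $T\cap2^\gamma$.
\item[(b)] $\{b\res\xi:b\in L_\gamma\}=L_\xi$ for all $\xi<\gamma$.
\item[(c)] If $\gamma=\xi+1$, then $L_\gamma=\{f\cat i:f\in L_\xi,\ i<2\}$.
\item[(d)] If $\gamma$ is a limit, then $s_\gamma=\bigcup_{\xi<\gamma}L_\xi$ is a
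$\gamma$--tree in $\V_{\alpha_\gamma}$, and each $b\in L_\gamma$ is a limit of
$K_{\alpha_\gamma}(s_\gamma,f)$ for some $f\in s_\gamma$.
\end{itemize}
At step $\gamma$, the ordinal $\alpha_\gamma<\delta$ and the earlier names are
already determined. It is enough to find a $\PP_\delta$--name for a suitable
$L_\gamma$: by Lemma \ref{lemma:reflect}(1), it can be replaced by a
$\PP_{\alpha_{\gamma+1}}$--name for some $\alpha_{\gamma+1}$ strictly between
$\alpha_\gamma$ and $\delta$. Let $L_0=\{\emptyset\}$. At successors use (c), which
preserves (a) because $T$ is branchy.

Now let $\gamma$ be a limit, and argue in an arbitrary $\PP_\delta$--extension. By
the earlier instances of (a)--(c), $s_\gamma$ is a $\gamma$--tree contained in $T$.
The sequence $\langle\mathring L_\xi:\xi<\gamma\rangle$ belongs to $\V$ and
consists of $\PP_{\alpha_\gamma}$--names, so $s_\gamma$ is a small tree of
$\V_{\alpha_\gamma}$. As $\cf(\alpha_\gamma)=\omega$, the Cantor tree
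$K_{\alpha_\gamma}(s_\gamma,f)$ is defined for every $f\in s_\gamma$, and its nodes
are in $T$. Using the CTP in $\V_\delta$, choose a limit $b_f\in T$ of it. By Lemma
\ref{lemma:mutual}, $b_f$ is a path through $s_\gamma$ extending $f$. Hence
$L_\gamma=\{b_f:f\in s_\gamma\}$ satisfies (a), (b), and (d). The maximal principle
gives a $\PP_\delta$--name for such a set, which completes the recursion.

Let $\alpha=\sup_{\gamma<\omega_1}\alpha_\gamma$. Then $\cf(\alpha)=\omega_1$, and
$\alpha<\delta$ because $\cf(\delta)>\omega_1$. The sequence
$\langle\mathring L_\gamma:\gamma<\omega_1\rangle\in\V$ consists of
$\PP_\alpha$--names, so $S=\bigcup_{\gamma<\omega_1}L_\gamma$ is in $\V_\alpha$. By
(a)--(c), it is an $\omega_1$--tree contained in $T$. By (d) and the absoluteness
of being a limit of a Cantor tree, it is $\alpha$--coded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Build a coding iteration of length $\kappa$, using the following rule at limit
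stages $\alpha$:
\begin{enumerate}
\item If $\cf(\alpha)=\omega$, choose a $\PP_\alpha$--name for a coding system and
let $\QQ_\alpha=\CC$.
\item If $\cf(\alpha)=\omega_1$, let $\mathring\QQ_\alpha$ name $\SSS_\alpha$.
\item If $\cf(\alpha)>\omega_1$, let $\QQ_\alpha$ be trivial.
\end{enumerate}
By Lemma \ref{lemma:ccc} and the bound $|\SSS_\alpha|\le2^{\aleph_1}$, this rule
satisfies the hypotheses of Lemma \ref{lemma:MA}. Choose the other iterands as in
that lemma. Then $\PP_\kappa$ is c.c.c., has size $\kappa$, and forces $\cc=\kappa$
and the stated instances of $\MA$.

Let $T$ have the CTP in $\V_\kappa$. Since $\kappa^{\aleph_1}=\kappa$ implies
$\cf(\kappa)>\omega_1$, Theorem \ref{thm:capture} provides an $\alpha<\kappa$ and an
$\alpha$--coded $S\subseteq T$. Now $S$ is a factor of $\QQ_\alpha$, and each of its
nodes has extensions of arbitrarily large countable height. So $\V_{\alpha+1}$
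contains a cofinal branch of $S$, which is also a cofinal branch of $T$.
\end{proof}

The non-limit stages played no part in removing Gregory trees. If we leave them
trivial, the forcing has a stronger chain condition.

\begin{Theorem}\label{thm:productive}
Let $\kappa$ be an infinite cardinal with $\kappa^{\aleph_1}=\kappa$. Then there is
a poset $\PP$ of size $\kappa$, forcing that $\cc=\kappa$ and that there are no
Gregory trees, such that $\RR\times\PP$ is c.c.c.\@ for every c.c.c.\@ poset
$\RR\in\V$. In particular, $\PP$ preserves all Suslin trees of $\V$.
\end{Theorem}
\begin{proof}
Let $\PP=\PP_\kappa$ be built by rules (1)--(3) above, with trivial iterands at the
non-limit stages. As before, it has size $\kappa$ and forces that $\cc=\kappa$ and
that there are no Gregory trees.

Let $\RR\in\V$ be c.c.c., and let $\W$ be any $\RR$--generic extension of $\V$. It
suffices to show, by induction on $\alpha\le\kappa$, that the ground model poset
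$\PP_\alpha$ is c.c.c.\@ in $\W$. Being a complete suborder is absolute, so the
limit steps are automatic. For the step from $\alpha$ to $\alpha+1$, the induction
hypothesis says that $\langle\PP_\beta:\beta\le\alpha\rangle$ is a normal chain in
$\W$. Let $G_\alpha$ be $\PP_\alpha$--generic over $\W$, and put
$\W_\beta=\W[G_\beta]$ for $\beta\le\alpha$. Since $\PP_{\alpha+1}$ is still dense
in $\PP_\alpha*\mathring\QQ_\alpha$ as computed in $\W$, we need only show that
$\QQ_\alpha\in\V_\alpha$ is c.c.c.\@ in $\W_\alpha$.

This is clear unless $\QQ_\alpha=\SSS_\alpha$. In that case, note that for
$\beta<\alpha$ of cofinality $\omega$, the map $e_\beta$ is $\CC$--generic over
$\W_\beta$, because $\PP_{\beta+1}=\PP_\beta\times\CC$. So, in the proof of Lemma
\ref{lemma:ccc}, we may apply Lemma \ref{lemma:mutual} with
$M=\V_{\alpha_\gamma}$ and $N=\W_{\alpha_\gamma}$, and then Lemma \ref{lemma:seal}
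with $\W$ as the ground model. This shows that all finite subproducts of
$\SSS_\alpha$ are c.c.c.\@ in $\W_\alpha$, and hence so is $\SSS_\alpha$.
\end{proof}

Starting from $\LL$, we thus obtain models with a Suslin tree and no Gregory trees
in which $\cc$ is any prescribed cardinal of cofinality greater than $\omega_1$.

\end{document}
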